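# The second-order rate and the dispersion of channel resolvability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the second-order rate of channel resolvability for every discrete memoryless channel (DMC) and every i.i.d. source, answering a question of Watanabe and Hayashi. The rate is given by a Gaussian linear program that does not involve the blocklength. For strictly positive channels we characterize when the i.i.d. random-coding bound is tight. For almost every channel and source we compute the dispersion explicitly, in terms of the canonical correlations of input and output. It can be smaller than the information variance by an arbitrarily large factor. We also close the known gaps for the worst input: at first order for general channels with finite input alphabet, and at second order for DMCs.

## 1. The problem and previous results

Logarithms are natural. Write $W_x=W(\cdot|x)$ and $PW=\sum_xP(x)W_x$, and let $d$ be total variation distance. Let $G_0$ be standard normal, and define $\tau_\delta$ by $\Pr\{G_0>\tau_\delta\}=\delta$.

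A *code* of size $M$ is a list of inputs $x_1,\dots,x_M$. Its *error* for a target $Q$ is $d(Q,M^{-1}\sum_iW_{x_i})$ [1]. For a general source $\mathbf X$ and channel $\mathbf W$, the target at blocklength $n$ is the output law of $X^n$.

Following Yagi [2], consider code sequences whose errors have limit superior at most $\delta$. Over these sequences, $S(\delta|\mathbf X,\mathbf W)$ is the infimum of $\limsup n^{-1}\log M_n$, and $T(\delta,R|\mathbf X,\mathbf W)$ is the infimum of $\limsup n^{-1/2}(\log M_n-nR)$. The optimistic versions $S^*,T^*$ constrain the limit inferior of the errors instead.

**General formulas.** Yagi [2] expressed $S,S^*,T,T^*$ as infima of spectral information rates over all input processes whose outputs are asymptotically $\delta$-close to the target. He evaluated the first-order formulas for DMCs, but not the second-order ones.

**Fixed i.i.d. source.** For a DMC $W$ and source law $p$, put $Q=pW$. Watanabe and Hayashi [4] proved that the first-order rate is
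$$R_0=\min\{I(P,W):PW=Q\}.$$
Let $\Pi$ be the set of minimizers, $\imath(x,y)=\log(W_x(y)/Q(y))$, $D_x=D(W_x\|Q)$, and $U_P=\operatorname{Var}_{P\times W}\imath(X,Y)$. They bounded the second-order rate above by
$$\Lambda_{\rm iid}(\delta)=\min_{P\in\Pi}\sqrt{U_P}\,\tau_\delta .$$
They proved equality when the variances are positive and $D_x=R_0$ for every $x$. They left the general case open and asked whether $\Lambda_{\rm iid}$ is always the answer.

**Worst input.** Let $\overline I_\delta(\mathbf X;\mathbf Y)$ be the infimum of the $R$ with
$$\limsup_n\Pr\{W^n(Y^n|X^n)>e^{nR}P_{Y^n}(Y^n)\}\le\delta,$$
and define $\overline I^*_\delta$ using $\liminf$. For finite input alphabets, Hayashi [3] proved
$$\sup_{\mathbf X}\overline I_{2\delta}\le\sup_{\mathbf X}S(\delta|\mathbf X,\mathbf W)\le\sup_{\mathbf X}\overline I_\delta$$
and its optimistic analogue. For DMCs, the second-order lower bound in [4] needs an extra hypothesis. Even then it matches the upper bound only when all capacity-achieving inputs have the same variance, or $\delta=1/2$.

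Later work gives second-order results for random codebooks [5, 6] and exact exponents away from the rate $R_0$ [7, 8]. In particular, [8] shows that random coding can have a suboptimal exponent. To my knowledge, the gaps above have remained open.

## 2. Results

In Theorems 1–3, $W$ is a DMC with finite alphabets and the source is i.i.d. Put $\mathcal Y_1=\operatorname{supp}Q$ and $\mathcal X_1=\{x:W_x(\mathcal Y_1)=1\}$. Codes may use every input, but single-letter quantities refer to $\mathcal X_1$ and $\mathcal Y_1$. If $R_0=0$, some $W_x$ equals $Q$ and one codeword has zero error, so we assume $R_0>0$. We call $W$ *positive* if all its entries are positive.

Let $\mathcal Z=\{z\in\mathbb R^{\mathcal Y_1}:\sum_yz_y=0\}$, and let $e_y$ be the coordinate vectors. Let $\gamma$ be the centered Gaussian law on $\mathcal Z$ with the covariance of $e_Y$, $Y\sim Q$. On $\mathcal Z\times\mathbb R$ define
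$$m_x=(W_x-Q,\ D_x-R_0),\qquad \mathcal K=\Big\{\sum_xu_xm_x:u_x\ge0\Big\},$$
$$C_P=\sum_xP(x)\operatorname{Cov}_{Y\sim W_x}\big((e_Y,\imath(x,Y))\big).$$

A law $\nu$ of a pair $(Z,J)\in\mathcal Z\times\mathbb R$ is *admissible* if it is a mixture of the possibly degenerate Gaussians $\mathcal N(m,C_P)$, with $(m,P)\in\mathcal K\times\Pi$. Here $Z$ represents the fluctuation of the output type, $J$ that of the information density, and the mixing law the distribution of codeword types.

Write $\nu^L(A)=\nu\{Z\in A,\ J\le L\}$. For finite measures put $\|\alpha-\lambda\|_+=\sup_A(\alpha(A)-\lambda(A))$, which equals $d$ for probability measures. Define
$$\mathcal E(L)=\inf_{\nu\text{ admissible}}\|\gamma-\nu^L\|_+,\qquad \Lambda(\delta)=\inf\{L:\mathcal E(L)\le\delta\}.$$

**Theorem 1 (second-order rate).** For every $\delta\in[0,1)$,
$$T(\delta,R_0|\mathbf X,\mathbf W)=T^*(\delta,R_0|\mathbf X,\mathbf W)=\Lambda(\delta),$$
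and this is finite for $\delta>0$. The infimum defining $\mathcal E$ is attained, and
$$\mathcal E(L)=\sup_f\Big\{\gamma(f)-\sup_{(m,P)\in\mathcal K\times\Pi}\mathbb E_{\mathcal N(m,C_P)}\big[f(Z)1\{J\le L\}\big]\Big\},\tag{1}$$
where $f:\mathcal Z\to[0,1]$ ranges over continuous functions with compact support. The least size $M^*(n,\delta)$ of a code with error at most $\delta$ satisfies
$$\log M^*(n,\delta)=nR_0+\sqrt n\,\Lambda(\delta)+o(\sqrt n)\tag{2}$$
for all $\delta\in(0,1)$ outside a countable set. That set is empty if $W$ is positive.

Call $P\in\Pi$ *singular* if $\imath(X,Y)$ is almost surely a function of $Y$ under $P\times W$.

**Theorem 2 (tightness of the i.i.d. bound).**

1. $\Lambda=\Lambda_{\rm iid}$ on $(0,1)$ if $D_x\ge R_0$ for all $x$. The same holds if there is a function $h$ with $\imath(x,y)=h(y)$ whenever $W_x(y)>0$.
2. If $D_x<R_0$ for some $x$ and no $P\in\Pi$ is singular, then $\Lambda(\delta)<\Lambda_{\rm iid}(\delta)$ for every $\delta\in(0,1)$.

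For positive $W$, the bound is therefore tight if and only if $\min_xD_x\ge R_0$.

For example, let $W$ be positive with linearly independent rows, and let $p>0$. Then $\Pi=\{p\}$, and the bound is tight exactly when $D_x$ is constant, that is, when $p$ achieves capacity. So the question in [4] has a negative answer already for the binary symmetric channel with a biased source.

Call $(W,p)$ *regular* if:

- $\Pi$ consists of a single point $P$;
- every row $W_x$ lies in the span of the rows with $P(x)>0$;
- the maximal correlation of $(X,Y)\sim P\times W$ is less than one.

This covers the example just given and, as checked in Section 6, Lebesgue-almost every $(W,p)$.

For a regular pair let $k=|\operatorname{supp}P|-1$. The singular value decomposition gives centered orthonormal functions $a_1,\dots,a_k\in L^2(P)$ and $b_1,\dots,b_k\in L^2(Q)$, and canonical correlations $\rho_j\in(0,1)$, such that
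$$\mathbb E[a_j(X)|Y]=\rho_jb_j(Y),\qquad \mathbb E[b_j(Y)|X]=\rho_ja_j(X).$$
Put $U=U_P$, $V=\mathbb E\operatorname{Var}(\imath(X,Y)|X)$, and $\beta_j=\mathbb E[a_j(X)D_X]$, so that $U=V+|\beta|^2$. Finally, put
$$\sigma_j=\sqrt{1-\rho_j^2},\qquad q(\xi)=\sum_{j=1}^k\frac{\operatorname{artanh}\sigma_j}{\sigma_j}\,\xi_j^2 .$$

**Theorem 3 (dispersion).** For a regular pair,
$$\lim_{\delta\downarrow0}\frac{\Lambda(\delta)}{\sqrt{2\log(1/\delta)}}=\sqrt{V_*}:=\max\big\{\beta\cdot\xi+s\sqrt V:\ q(\xi)\le1,\ |\xi|^2+s^2\le1\big\}.$$

Taking $\xi=0$ gives $V_*\ge V$. Cauchy–Schwarz gives $V_*\le U$, with equality exactly when $q(\beta)\le U$. For $k=1$ and $c=\operatorname{artanh}(\sigma_1)/\sigma_1$,
$$\sqrt{V_*}=\begin{cases}\sqrt U,&c(U-V)\le U,\\ \sqrt{(U-V)/c}+\sqrt{V(1-1/c)},&\text{otherwise.}\end{cases}$$

Consider a binary symmetric channel with crossover $\alpha\in(0,1/2)$, and let $p(1)\to0$. Then $c\to\infty$, $U\sim p(1)\log^2\frac{1-\alpha}{\alpha}$, and $V/U\to4\alpha(1-\alpha)$. Hence $V_*/U\to4\alpha(1-\alpha)$, which can be arbitrarily small.

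**Theorem 4 (worst input).**

1. For every general channel with finite input alphabet and countable output alphabet, and every $\delta\in[0,1)$,
$$\sup_{\mathbf X}S(\delta|\mathbf X,\mathbf W)=\sup_{\mathbf X}\overline I_\delta,\qquad \sup_{\mathbf X}S^*(\delta|\mathbf X,\mathbf W)=\sup_{\mathbf X}\overline I^*_\delta .$$
2. Let $W$ be a DMC of capacity $C>0$, and let $\mathcal V$ be the set of conditional information variances of its capacity-achieving inputs. Let $M_{\rm wst}(n,\delta)$ be the supremum, over all input laws on $\mathcal X^n$, of the least code size with error at most $\delta$. For every $\delta\in(0,1)$,
$$\log M_{\rm wst}(n,\delta)=nC+\sqrt n\max_{v\in\mathcal V}\sqrt v\,\tau_\delta+o(\sqrt n).$$

## 3. A one-shot linear program

For any channel on countable alphabets and any target $Q$, define
$$W^K_x(y)=W_x(y)1\{W_x(y)\le KQ(y)\},\qquad \Delta(K)=\inf_P\|Q-PW^K\|_+ .$$

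**Lemma 5.** Every code of size $M$ has error at least $\Delta(K)-M/K$. The infimum of the errors of such codes is at most $\Delta(K)+\frac12\sqrt{K/M}$.

The proof adapts the truncation arguments of [3, 4]. The two bounds match because $P$ is not required to reproduce the target.

*Proof.* Given a code, let $P$ be its empirical law and $B=\bigcup_i\{y:W_{x_i}(y)>KQ(y)\}$. Then $Q(B)\le M/K$, and $PW^K=PW$ outside $B$. Hence $\|Q-PW^K\|_+\le d(Q,PW)+M/K$.

Conversely, draw the codewords independently from any $P$. Put $H=PW^K$ and $\hat H=M^{-1}\sum_iW^K_{x_i}$. Then $\mathbb E\hat H=H$ and $\operatorname{Var}\hat H(y)\le KQ(y)H(y)/M$, so
$$\mathbb E\|H-\hat H\|_+=\tfrac12\sum_y\mathbb E|H(y)-\hat H(y)|\le\tfrac12\sqrt{K/M}.$$
The error is at most $\|Q-\hat H\|_+\le\|Q-H\|_++\|H-\hat H\|_+$. ∎

## 4. Proof of Theorem 1

Write $\Delta_n(L)$ for $\Delta(e^{nR_0+\sqrt nL})$ with channel $W^n$ and target $Q^n$. Put
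$$Z_n=n^{-1/2}\sum_{i=1}^n(e_{Y_i}-Q),\qquad J_n=n^{-1/2}\sum_{i=1}^n(\imath(X_i,Y_i)-R_0).$$

### 4.1 Preliminary facts

**(A)** We have $\sum_xP(x)m_x=0$ if and only if $P\in\Pi$. So for $P\in\Pi$, the closed cone $\mathcal K$ contains the linear space $\mathcal K_P=\operatorname{span}\{m_x:P(x)>0\}$.

Mix $\mathcal N(m,C_P)$ over a centered Gaussian $m\in\mathcal K_P$ with covariance $\sum_xP(x)m_xm_x^{\mathsf T}$. The result is the centered Gaussian $\nu_P$ with the covariance of $(e_Y,\imath(X,Y))$ under $P\times W$. Thus $\nu_P$ and its translates by elements of $\mathcal K$ are admissible. Its $Z$-marginal is $\gamma$, so $\mathcal E(L)\le\Pr\{\sqrt{U_P}G_0>L\}$. This gives $\Lambda\le\Lambda_{\rm iid}$.

**(B)** Linear programming duality for $R_0=\min\{\sum_xP(x)D_x:PW=Q\}$ gives a vector $g$ with $g\cdot W_x\le D_x$ and $g\cdot Q=R_0$. The inequality is an equality on the support of each $P\in\Pi$. Therefore
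$$a\ge g\cdot\theta\quad\text{for }(\theta,a)\in\mathcal K,\quad\text{with equality on each }\mathcal K_P.\tag{3}$$
Under each $\mathcal N(m,C_P)$, the variable $J-g\cdot Z$ has nonnegative mean and uniformly bounded variance. Testing with the set $\{g\cdot z>L/2\}$ shows that $\mathcal E(L)\to1$ as $L\to-\infty$. Together with (A), this makes $\Lambda$ finite on $(0,1)$.

**(C)** Let $m_n\in\mathcal K$ with $|m_n|\to\infty$, let $(\Xi_n)$ be tight, and let $F\subset\mathcal Z$ be compact. Then
$$\Pr\{m_n+\Xi_n\in F\times(-\infty,L]\}\to0.$$
Indeed, write $m_n=(\theta_n,a_n)$. For bounded $\Xi_n$, the event bounds $|\theta_n|$ and bounds $a_n$ from above. Then (3) bounds $a_n$ from below.

**(D)** If deterministic inputs $x^n\in\mathcal X_1^n$ have types $P_n\to P$, the central limit theorem gives
$$(Z_n,J_n)-\sqrt n\sum_xP_n(x)m_x\ \Rightarrow\ \mathcal N(0,C_P).$$

### 4.2 Duality

Let $u_f(m,P)$ be the expectation in (1). It is upper semicontinuous by the portmanteau theorem, and it vanishes at infinity by (C). Extend it by zero to the one-point compactification of $\mathcal K\times\Pi$.

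The probability measures $\mu$ on this compactification form a compact convex set. The expression $\gamma(f)-\int u_f\,d\mu$ is affine and lower semicontinuous in $\mu$. It is affine and sup-norm continuous in $f$. Sion's minimax theorem [10] therefore gives $\min_\mu\sup_f=\sup_f\min_\mu$.

Moving any mass at infinity to a finite point does not increase the expression. For $\mu$ without such mass, the supremum over $f$ equals $\|\gamma-\nu^L\|_+$ for the corresponding mixture $\nu$, by regularity of finite Borel measures. This proves attainment and (1).

### 4.3 Converse

We claim that
$$\liminf_n\Delta_n(L)\ge\mathcal E(L).\tag{4}$$
Fix $f$ as in (1), and use the test function $f(Z_n)1\{Y^n\in\mathcal Y_1^n\}$. This gives
$$\Delta_n(L)\ge\mathbb E_{Q^n}f(Z_n)-\max_{x^n}\mathbb E_{x^n}\big[f(Z_n)1\{Y^n\in\mathcal Y_1^n,\ J_n\le L\}\big].$$
The first term tends to $\gamma(f)$. Choose maximizers $x^n$, and pass to a subsequence realizing the limit superior of the maximum. We pass to further subsequences as needed.

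If the number of letters outside $\mathcal X_1$ tends to infinity, then $W^n_{x^n}(\mathcal Y_1^n)\to0$. Otherwise we may assume it is bounded. Replace those letters by a letter of $\mathcal X_1$, keeping the outputs at all other positions. On $\{Y^n\in\mathcal Y_1^n\}$ this changes $(Z_n,J_n)$ by $O(n^{-1/2})$, which affects neither tightness nor weak limits. So it suffices to treat $x^n\in\mathcal X_1^n$, with types $P_n\to P$.

Put $m_n=\sqrt n\sum_xP_n(x)m_x\in\mathcal K$. If $|m_n|\to\infty$, the expectation tends to zero by (C) and (D). If $m_n\to m$, then $m\in\mathcal K$ and $P\in\Pi$ by (A). In that case (D) and the portmanteau theorem bound the limit by $u_f(m,P)$. Taking the supremum over $f$ and using (1) proves (4).

### 4.4 Achievability

We claim that for every $\eta>0$,
$$\limsup_n\Delta_n(L+3\eta)\le\mathcal E(L).\tag{5}$$

First, every admissible law is the weak limit of $(Z_n,J_n)$ under some sequence of input laws on $\mathcal X_1^n$. For $\mathcal N(\sum_xu_xm_x,C_P)$, apply (D) to types within $O(1/n)$ of
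$$\Big(1-n^{-1/2}\sum_xu_x\Big)P+n^{-1/2}u .$$
The set of weak limits is convex, and it is weakly closed by a diagonal argument. It therefore contains all mixtures.

Weak convergence does not control total variation, so we add a smoothing block. Let $\nu$ attain $\mathcal E(L)$. Fix $P_0\in\Pi$ and $t\in(0,1)$ small enough that $\sqrt{1-t}\,L\le L+\eta$. On the first $n-\lfloor tn\rfloor$ positions use the inputs just constructed for $\nu$. On the remaining positions use independent inputs with law $P_0$.

Let $(Z',J')$ and $(Z'',J'')$ be the contributions of the two blocks to $(Z_n,J_n)$. They are independent, and
$$(Z',J')\Rightarrow\sqrt{1-t}\,(Z,J)\ \text{ with }(Z,J)\sim\nu,\qquad \Pr\{J''>\eta\}\le tU_{P_0}/\eta^2 .$$

Now permute the positions uniformly at random. This preserves the law of $(Z_n,J_n)$ and makes the truncated output measure constant on type classes. Since $Q^n$ is also constant on type classes, we may compare the two measures through $Z_n$.

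Choose a continuous $w$ with $1_{(-\infty,L+\eta]}\le w\le1_{(-\infty,L+2\eta]}$, and put $\lambda_n(A)=\mathbb E[w(J')1\{Z'\in A\}]$. Let $\gamma_n$ be the law of $Z_n$ under $Q^n$. Since $1\{J_n\le L+3\eta\}\ge w(J')-1\{J''>\eta\}$,
$$\Delta_n(L+3\eta)\le\|\gamma_n-\lambda_n*\operatorname{Law}(Z'')\|_++tU_{P_0}/\eta^2.\tag{6}$$
The measures $\lambda_n$ converge weakly to a measure $\lambda$ that dominates the image of $\nu^L$ under $z\mapsto\sqrt{1-t}\,z$.

Let $\phi_t$ be the density of $\sqrt t\,Z_0$, where $Z_0\sim\gamma$. Let $v_n$ be the covolume of the lattice $n^{-1/2}(\mathbb Z^{\mathcal Y_1}\cap\mathcal Z)$. The multinomial local limit theorem states that, uniformly on the respective lattice cosets,
$$v_n^{-1}\Pr\{Z''=z\}=\phi_t(z)+o(1),\qquad v_n^{-1}\gamma_n(z)=\phi_1(z)+o(1).$$
The translates of $\phi_t$ are bounded and equicontinuous, so $\lambda_n*\phi_t\to\lambda*\phi_t$ uniformly. By Riemann sums on large balls and tightness of $\gamma_n$, the first term on the right of (6) tends to $\int(\phi_1-\lambda*\phi_t)_+$.

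The Markov kernel $z\mapsto\sqrt{1-t}\,z+\sqrt t\,Z_0$ preserves $\gamma$ and does not increase $\|\cdot\|_+$. The last integral is therefore at most $\|\gamma-\nu^L\|_+$. Letting $t\downarrow0$ proves (5).

### 4.5 Conclusion

By (4) and Lemma 5, codes with $\limsup n^{-1/2}(\log M_n-nR_0)<L$ have errors with limit inferior at least $\mathcal E(L)$. This also holds along any subsequence. By (5) and Lemma 5, for $L'>L$ there are codes of size $\lceil e^{nR_0+\sqrt nL'}\rceil$ whose errors have limit superior at most $\mathcal E(L)$. Hence $T=T^*=\Lambda$.

The same two statements give (2) unless the nonincreasing function $\mathcal E$ equals $\delta$ on a nondegenerate interval. This happens for at most countably many $\delta$.

Finally, let $W$ be positive and $P\in\Pi$. If $h\cdot Z+sJ$ has zero variance under $C_P$, then $h+s\,\imath(x,\cdot)$ is constant for each $x\in\operatorname{supp}P$. If $s\ne0$, all those rows coincide, contradicting $R_0>0$. If $s=0$, the functional vanishes on $\mathcal Z$. So $C_P$ is nonsingular, and every admissible law has an everywhere positive density. Using a minimizer at $L$ now gives $\mathcal E(L')<\mathcal E(L)$ whenever $L'>L$ and $\mathcal E(L)>0$. Thus no $\delta$ is exceptional. ∎

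## 5. Proof of Theorem 2

**Part 1.** By (A), only the lower bound is needed. Suppose $D_x\ge R_0$ for all $x$. Each $P\in\Pi$ is then supported on $\{D_x=R_0\}$. So under $\mathcal N(m,C_P)$ the variable $J$ has variance $U_P$ and nonnegative mean. If $L<\Lambda_{\rm iid}(\delta)$, each of these Gaussians gives $\{J>L\}$ probability greater than $\delta$. A minimizer $\nu$ therefore satisfies $\mathcal E(L)\ge\nu\{J>L\}>\delta$.

Suppose instead that $\imath(x,y)=h(y)$. Then $J=h\cdot Z$ almost surely under every admissible law, so $\mathcal E(L)\ge\gamma\{h\cdot z>L\}$. Under $\gamma$, the variance of $h\cdot z$ equals $U_P$ for every $P\in\Pi$. This gives the claim.

**Part 2.** Let $P$ attain $L=\Lambda_{\rm iid}(\delta)$. Under $\nu_P$,
$$\operatorname{Var}(J|Z)=\mathbb E\operatorname{Var}(\imath(X,Y)|Y)>0.$$
So the density $r$ of $\nu_P^L$ satisfies $r<\phi_1$ everywhere, and $\int r=1-\delta$.

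Choose $x$ with $D_x<R_0$, and let $\tilde\nu$ be the translate of $\nu_P$ by $m_x$. It is admissible by (A). The density $\tilde r$ of $\tilde\nu^L$ has integral greater than $1-\delta$. Dominated convergence, with dominating function $|\tilde r-r|$, gives
$$\frac{d}{dt}\Big|_{t=0+}\int\min\{\phi_1,(1-t)r+t\tilde r\}=\int(\tilde r-r)>0 .$$
Thus $\nu=(1-t)\nu_P+t\tilde\nu$ satisfies $\|\gamma-\nu^L\|_+<\delta$ for small $t>0$. Since $J$ has no atoms under $\nu$, this persists for slightly smaller $L$. Hence $\Lambda(\delta)<\Lambda_{\rm iid}(\delta)$.

If $W$ is positive, a singular $P$ would have identical rows on its support, contradicting $R_0>0$. This proves the last assertion. ∎

## 6. Proof of Theorem 3

### 6.1 Regular pairs and a reduction

At a vertex $P$ of $\Pi$, the rows with $P(x)>0$ are linearly independent, since otherwise $P$ could be perturbed in two opposite directions within $\Pi$. In particular, for a regular pair the map $a\mapsto\mathbb E[a(X)|Y]$ is injective, so all $\rho_j>0$.

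We next check that almost every pair is regular. Almost every $W$ is positive, and then the maximal correlation is less than one. If $|\mathcal X|\le|\mathcal Y|$, the rows are almost surely independent and $p>0$. If $|\mathcal X|>|\mathcal Y|$, then almost surely $Q$ is not in the span of fewer than $|\mathcal Y|$ rows, so every vertex of $\Pi$ uses a basis of $\mathbb R^{\mathcal Y}$. By (B), two distinct vertices would give $|\mathcal Y|+1$ linearly dependent vectors $(W_x,H(W_x))$, where $H$ is entropy. Their determinant is analytic in the rows and, since entropy is not linear, is not identically zero. So this is a null event.

Now fix a regular pair. Complete $b_1,\dots,b_k$ to an orthonormal basis of the centered functions in $L^2(Q)$, and use the coordinates $z_j=b_j\cdot z$. In these coordinates $\gamma$ is standard normal. Under $C_P$ the $Z_j$ are independent, with variance $\sigma_j^2$ for $j\le k$ and variance $1$ for $j>k$. By the span condition, every element of $\mathcal K$ has $z_j=0$ for $j>k$.

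For $\xi\in\mathbb R^k$, the point
$$m(\xi)=\sum_xP(x)\Big(\sum_j\xi_ja_j(x)\Big)m_x\in\mathcal K_P$$
has coordinates $z_j=\rho_j\xi_j$ for $j\le k$, and last coordinate $\beta\cdot\xi$. By (3), every element of $\mathcal K$ arises from some $m(\xi)$ by increasing the last coordinate, which can only decrease $\nu^L$. So it suffices to mix over $m(\xi)$, where $\xi$ has an arbitrary law $\mu$.

Let $G_0,\dots,G_k$ be independent standard normals, independent of $\xi$. Define
$$A(\mu)=d\big(\operatorname{Law}((\rho_j\xi_j+\sigma_jG_j)_{j\le k}),\ \mathcal N(0,I_k)\big),\qquad B(\mu,L)=\Pr\{\beta\cdot\xi+\sqrt VG_0>L\}.$$
For the corresponding mixture $\nu$, these are the distance of its $Z$-marginal from $\gamma$ and the mass removed by truncation. Therefore
$$\max\{A(\mu),B(\mu,L)\}\le\|\gamma-\nu^L\|_+\le A(\mu)+B(\mu,L).\tag{7}$$

### 6.2 A sharp threshold for Gaussian deconvolution

Let $\phi$ be the standard normal density on $\mathbb R^k$. The choice $\mu=\phi$ has $A(\mu)=0$. The next lemma identifies the region where $\mu$ must keep Gaussian-sized mass if $A(\mu)$ is to be small.

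**Lemma 6.** The following hold as $r\to\infty$.

1. For fixed $\epsilon>0$, there is a law $\mu$ with density at most $3\phi$, supported on $\{q\le(1+\epsilon)^2r^2\}$, such that $A(\mu)\le r^{O(1)}e^{-r^2/2}$.
2. For fixed $\xi^*$ with $q(\xi^*)<1$, uniformly over laws $\mu$ with $A(\mu)\le e^{-r^2/2}$,
$$\mu\{|\xi-r\xi^*|^2\le k+1\}\ge\exp\big(-r^2|\xi^*|^2/2-O(r)\big).$$

Hermite expansions and Mehler's formula are established tools for Gaussian mixtures [11, 12, 13]. Part 1 uses a restricted-range estimate of Mhaskar–Saff type, derived from Mehler's formula (compare [13]). Part 2 uses a test polynomial in the style of the Chebyshev–Markov–Stieltjes inequalities.

*Proof.* Let $h_l$ be the Hermite functions, orthonormal in $L^2(\mathbb R)$, with $h_0\propto e^{-x^2/2}$. We use the classical facts $|h_l|\le1$, $\int x^2h_l^2=l+\frac12$, and Mehler's formula
$$\sum_l\lambda^lh_l(x)h_l(y)=\frac{1}{\sqrt{\pi(1-\lambda^2)}}\exp\Big(-\frac{(1+\lambda^2)(x^2+y^2)-4\lambda xy}{2(1-\lambda^2)}\Big),\qquad 0<\lambda<1.$$
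For $\ell\in\mathbb Z_{\ge0}^k$ put
$$\chi_\ell(\xi)=\prod_j\sigma_j^{-1/4}h_{\ell_j}(\xi_j/\sqrt{\sigma_j}),\qquad \omega_j=\operatorname{artanh}\sigma_j.$$
The $\chi_\ell$ are orthonormal and uniformly bounded. By Cauchy–Schwarz, $\|\chi_\ell\|_1$ grows at most polynomially in $\ell$.

Let $\kappa(z,\xi)$ be the joint density of $(\rho_j\xi_j+\sigma_jG_j)_j$ and $\xi$, when $\xi\sim\phi$. For $\lambda=e^{-\omega_j}$ we have $(1+\lambda^2)/(1-\lambda^2)=1/\sigma_j$ and $2\lambda/(1-\lambda^2)=\rho_j/\sigma_j$. So Mehler's formula gives, for a constant $c_0>0$,
$$\kappa(z,\xi)=c_0\sum_\ell e^{-\omega\cdot\ell}\chi_\ell(z)\chi_\ell(\xi).\tag{8}$$
The series converges uniformly and in $L^1$.

*Part 1.* Let $\mathcal I=\{\ell:\omega\cdot\ell\le r^2/2\}$, a set of size $O(r^{2k})$, and let $\Omega=\{q>(1+\epsilon)^2r^2\}$. For $s>0$, Mehler's formula on the diagonal gives
$$\sum_\ell e^{-s\omega\cdot\ell}\chi_\ell(\xi)^2=C_s\exp\Big(-\sum_j\tanh(s\omega_j/2)\,\xi_j^2/\sigma_j\Big).$$
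Fix $s$ so small that $\tanh(s\omega_j/2)\ge s\omega_j/(2+2\epsilon)$ for all $j$. Then for $\ell\in\mathcal I$ and $\xi\in\Omega$,
$$\chi_\ell(\xi)^2\le C_s\exp\Big(\frac s2\Big[r^2-\frac{q(\xi)}{1+\epsilon}\Big]\Big)\le C_s\exp\Big(-\frac{s\epsilon\,q(\xi)}{2(1+\epsilon)^2}\Big).$$
Thus $\int_\Omega\chi_\ell$ and $\int_\Omega\chi_\ell\chi_{\ell'}$ are exponentially small in $r^2$, uniformly over $\ell,\ell'\in\mathcal I$.

Consider the linear system
$$\int_{\Omega^c}v\chi_\ell=\int_\Omega\chi_\ell\quad(\ell\in\mathcal I),\qquad v\in\operatorname{span}\{\chi_\ell:\ell\in\mathcal I\}.$$
It has polynomial size, its matrix is exponentially close to the identity, and its right side is exponentially small. So for large $r$ it has a solution, and $\|v\|_\infty\to0$.

Put $w=(1+v)1_{\Omega^c}$. For large $r$ we have $|w-1|\le1$, and $\int(w-1)\chi_\ell=0$ for all $\ell\in\mathcal I$. By (8),
$$\Big\|\int\kappa(\cdot,\xi)w(\xi)\,d\xi-\phi\Big\|_1\le c_0\sum_{\ell\notin\mathcal I}e^{-\omega\cdot\ell}\|\chi_\ell\|_1^2\le r^{O(1)}e^{-r^2/2}.$$
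The same quantity bounds $|\int w\phi-1|$. Normalizing $w\phi$ gives the required law.

*Part 2.* The output density produced by $\mu$ is $\int\kappa(z,\xi)\phi(\xi)^{-1}\mu(d\xi)$. Integrate its difference from $\phi$ against $\chi_\ell$ and use (8). This gives, for a constant $C$,
$$\Big|\int\frac{\chi_\ell}{\phi}\,d\mu-\int\chi_\ell\,d\xi\Big|\le Ce^{\omega\cdot\ell}A(\mu).\tag{9}$$

Put $\zeta=r\xi^*$ and $t_j=\zeta_j/(2\sqrt{\sigma_j})$. Let $\Gamma$ be the centered Gaussian density with independent coordinates of variances $\sigma_j$. The function
$$F(\xi)=\prod_j\exp\big(t_j\xi_j/\sqrt{\sigma_j}-t_j^2\big)$$
satisfies $F^2\Gamma=\Gamma(\cdot-\zeta)$. In the orthonormal Hermite polynomials of $L^2(\Gamma)$, its coefficients are $\prod_je^{-t_j^2/2}t_j^{\ell_j}/\sqrt{\ell_j!}$. Their squares form the law of independent Poisson variables $N_j$ with means $t_j^2$.

Fix a small $\eta>0$. Let $F_0$ be the truncation of this expansion to $\ell_j\le d_j:=\lceil t_j^2+\eta r^2\rceil$ for all $j$. Set
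$$u(\xi)=k+1-|\xi-\zeta|^2,\qquad \psi=uF_0^2\,\Gamma .$$
The three-term recurrence for orthonormal Hermite polynomials has coefficients $O(\sqrt{l+1})$. Hence
$$\|u(F-F_0)\|_{L^2(\Gamma)}^2\le C\,\mathbb E\Big[\Big(r^2+\sum_jN_j\Big)^2\,1\{N_j>d_j\text{ for some }j\}\Big]\to0,$$
because these Poisson tails are exponentially small in $r^2$. Since $\|F+F_0\|_{L^2(\Gamma)}\le2$, it follows that $\|\psi-u\,\Gamma(\cdot-\zeta)\|_1\to0$. Therefore
$$\|\psi\|_1=O(1),\qquad \int\psi\to k+1-\sum_j\sigma_j>1.$$

The function $\psi$ is a combination of the polynomially many $\chi_\ell$ with $\ell_j\le2d_j+2$ for all $j$. Its coefficients $\int\psi\chi_\ell$ are $O(1)$, so $\|\psi\|_\infty\le r^{O(1)}$. For these indices,
$$\omega\cdot\ell\le\frac{r^2}2\Big(q(\xi^*)+4\eta\sum_j\omega_j\Big)+O(1).$$
Choose $\eta$ so that the bracket is less than one. Then (9) gives $\int(\psi/\phi)\,d\mu=\int\psi+o(1)\ge1$ for large $r$.

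Outside the ball $\{|\xi-\zeta|^2\le k+1\}$ we have $\psi\le0$. Inside it, $\psi/\phi\le\exp(|\zeta|^2/2+O(r))$. The claim follows. ∎

### 6.3 Completion of the proof

Fix $\epsilon\in(0,1)$. For the upper bound, take $\mu$ from Lemma 6(1). On its support, the inequality $|\xi|^2+G_0^2\le r^2$ implies $\beta\cdot\xi+\sqrt VG_0\le(1+\epsilon)r\sqrt{V_*}$. The density of $\mu$ is at most $3\phi$, so (7) and the chi-squared tail bound give
$$\mathcal E\big((1+\epsilon)r\sqrt{V_*}\big)\le r^{O(1)}e^{-r^2/2}.$$
Take $r=(1+\epsilon)\sqrt{2\log(1/\delta)}$. Then the limit superior in Theorem 3 is at most $(1+\epsilon)^2\sqrt{V_*}$.

For the lower bound, put $r=\sqrt{2\log(1/\delta)}$. Let $(\xi^*,s)$ be $1-\epsilon$ times a maximizer in the definition of $V_*$, with $s\ge0$. If $\mathcal E(L)\le\delta$, then (7) gives a law $\mu$ with $A(\mu)\le\delta$ and $B(\mu,L)\le\delta$. By Lemma 6(2) and independence, the event
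$$\{|\xi-r\xi^*|^2\le k+1,\ G_0\ge rs\}$$
has probability at least $\exp(-(1-\epsilon)^2r^2/2-O(r))$. This exceeds $\delta$ for large $r$. On this event,
$$\beta\cdot\xi+\sqrt VG_0\ge(1-\epsilon)r\sqrt{V_*}-|\beta|\sqrt{k+1}.$$
Since $B(\mu,L)\le\delta$, the right side is at most $L$. Letting $\delta\downarrow0$ and then $\epsilon\downarrow0$ completes the proof. ∎

## 7. Proof of Theorem 4

For an input law $P$, put $\Psi_P(K)=\Pr\{W_X(Y)>K\,PW(Y)\}$, where $(X,Y)\sim P\times W$.

The next lemma uses the unions of likelihood-ratio sets that appear in Hayashi's identification codes [3]. We test one random target against all codes at once, which avoids the triangle inequality responsible for the factor two in [3].

**Lemma 7.** Let $2\le|\mathcal X|<\infty$, $M\ge1$, and $\epsilon=(2M\log|\mathcal X|/K)^{1/4}$. For every $P$ there is an input law $P'$ such that every code of size at most $M$ has error at least $\Psi_P(K)-3\epsilon$ for the target $P'W$.

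*Proof.* We may assume $\epsilon<1/3$. Then $\epsilon^2K>1$, and $N=\lfloor\epsilon^2K\rfloor$ satisfies $2N\epsilon^2>2M\log|\mathcal X|$. Let $P'$ be the empirical law of independent samples $X_1,\dots,X_N$ from $P$. Put $B_x=\{y:W_x(y)>K\,PW(y)\}$.

Fix a code, with output law $H$. For each $y$, Markov's inequality gives $P\{x:y\in B_x\}\le1/K$, so $\mathbb EH(B_X)\le1/K$. Call $x$ *light* if $H(B_x)\le1/(\epsilon K)$. Then $X$ is light with probability at least $1-\epsilon$.

Let $B$ be the union of the sets $B_{X_i}$ over the light samples. Then $H(B)\le N/(\epsilon K)\le\epsilon$, while
$$P'W(B)\ge\frac1N\sum_iW_{X_i}(B_{X_i})1\{X_i\text{ is light}\}.$$
The summands are i.i.d., lie in $[0,1]$, and have mean at least $\Psi_P(K)-\epsilon$. By Hoeffding's inequality, $P'W(B)-H(B)\ge\Psi_P(K)-3\epsilon$ except with probability $e^{-2N\epsilon^2}<|\mathcal X|^{-2M}$. There are at most $|\mathcal X|^{2M}$ codes of size at most $M$, so some sample works for all of them. ∎

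**Part 1.** The case $|\mathcal X|=1$ is trivial, and the upper bounds are Hayashi's [3]. Suppose $0<R<R'<\overline I_\delta(\mathbf X;\mathbf Y)$. For each $n$, apply Lemma 7 on the alphabet $\mathcal X^n$, with $P=P_{X^n}$, $K=e^{nR'}$ and $M=\lfloor e^{nR}\rfloor$. Then $\epsilon\to0$, whereas $\limsup_n\Psi_P(K)>\delta$. The resulting source $\mathbf X'$ has $S(\delta|\mathbf X',\mathbf W)\ge R$. The same argument with $\liminf$ proves the optimistic statement.

**Part 2.** Put $L_0=\max_{v\in\mathcal V}\sqrt v\,\tau_\delta$, and let the capacity-achieving input $P$ attain this maximum. Its conditional and unconditional information variances agree. For $L<L'<L_0$, the central limit theorem gives $\lim_n\Psi_{P^n}(e^{nC+\sqrt nL'})>\delta$. Lemma 7 with $M=\lfloor e^{nC+\sqrt nL}\rfloor$ proves the lower bound.

For the upper bound we use the mixed output law of [9]. Let $Q_*$ be the capacity-achieving output. Let $\bar Q$ be $\frac12Q_*^n$ plus one half of the average of $(PW)^n$ over all $n$-types $P$. For every input law $P_n$ on $\mathcal X^n$, the event $\{\bar Q>n\,P_nW^n\}$ has probability at most $1/n$ under $P_nW^n$. Hence
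$$\Psi_{P_n}(nK)\le\frac1n+\max_{x^n}W^n_{x^n}\{W^n_{x^n}>K\bar Q\}.$$
Take $K=e^{nC+\sqrt nL}$ with $L>L_0$. Pass to a subsequence that realizes the limit superior of the maximum and along which the maximizing types converge to some $P$.

If $I(P,W)<C$, keep only the component of $\bar Q$ indexed by the type of $x^n$. Its weight is $n^{-O(1)}$. The corresponding log-likelihood ratio has mean $nI(P,W)+o(n)$ and variance $O(n)$, so the probability tends to zero.

If $I(P,W)=C$, keep only $\frac12Q_*^n$. The log-likelihood ratio against $Q_*^n$ has mean at most $nC$ and variance $nv+o(n)$ for some $v\in\mathcal V$. The limit is then at most $\Pr\{\sqrt vG_0\ge L\}<\delta$.

Thus $\limsup_n\sup_{P_n}\Psi_{P_n}(nK)<\delta$. For the target $P_nW^n$ we have $\Delta(nK)\le\Psi_{P_n}(nK)$. Lemma 5 with $M=\lceil n^2K\rceil$ completes the proof. ∎
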